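\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\Fl}{\mathscr{F}\!\ell}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{setup}{Setup}
\newtheorem{example}{Example}

\title{Combinatorial mutations of permutation matching field polytopes:\\ a classification and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

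\begin{document}
\maketitle

\noindent{\bf Abstract.}
Clarke, Mohammadi and Zaffalon attached to each permutation $\sigma$ a matching field $B^\sigma$ for every partial flag variety. They showed that its polytope is mutation equivalent to the Gelfand-Tsetlin polytope if $\sigma$ avoids four patterns. We determine exactly when this equivalence holds, for all partial flag varieties. It holds if and only if the two polytopes have the same Ehrhart polynomial, if and only if $B^\sigma$ gives a toric degeneration with normal coordinate ring, if and only if an explicit linear condition on the bitonic tours of $\sigma$ is satisfied. No finite list of patterns expresses this condition. We also construct matching fields $B^\sigma$ that give non-normal toric degenerations, for instance of $\Gr(3,11)$ and $\Fl_9$. This disproves the mutation conjecture of Clarke, Mohammadi and Zaffalon.

\setcounter{tocdepth}{2}
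\tableofcontents

\section{Introduction}

\noindent{\bf Background and motivation.}
Fix a non-empty set $K\subseteq[n-1]$ and put $r=\max K$. The Pl\"ucker algebra $A$ of the partial flag variety $\Fl(K;n)$ is generated by the minors $p_I$, $|I|\in K$, of a generic $r\times n$ matrix, taken on the columns $I$ and the first $|I|$ rows. A generic weight matrix selects the lightest term of each $p_I$. Such a selection $\Lambda$ is a \emph{coherent matching field} \cite{SZ}. Let $v_I\in\ZZ^{r\times n}$ be the exponent of the selected term, and let $S_\Lambda$ be the semigroup generated by the $v_I$. The \emph{matching field polytope} is
\[
\MP^K_\Lambda=\sum_{k\in K}\conv\{v_I : |I|=k\}.
\]
We say that $\Lambda$ \emph{gives rise to a toric degeneration} if the $p_I$ form a SAGBI basis, or equivalently if the corresponding initial ideal of the Pl\"ucker ideal is the toric ideal of the selected terms \cite[Theorem 11.4]{Stu}. The diagonal matching field has this property \cite[Chapter 14]{MS}, and its polytope is the Gelfand-Tsetlin polytope.

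Further examples come from the block diagonal matching fields of Mohammadi and Shaw \cite{MoSh}; see \cite{HO,HK}. Clarke, Higashitani and Mohammadi \cite{CHM1,CHM2} compared matching field polytopes by means of the combinatorial mutations of \cite{ACGK}. Kowaki \cite{Kow} gave a sufficient condition for the exchange of two tropical lines to induce a mutation for $\Gr(3,n)$.

Our starting point is the work of Clarke, Mohammadi and Zaffalon \cite{CMZ}. For a permutation $\sigma$ of $[n]$ they define a coherent matching field $B^\sigma$ as follows. Given $I=\{i_1<i_2<\cdots\}$, row $a\ge3$ is matched to $i_a$. Of $i_1$ and $i_2$, the one with the larger value of $\sigma$ is matched to row $1$ and the other to row $2$. Their main theorem \cite[Theorem 2]{CMZ} states that if $\sigma$ avoids $4123$, $3124$, $1423$ and $1324$, then the polytope $\MP^K_\sigma$ of $B^\sigma$ is mutation equivalent to the Gelfand-Tsetlin polytope, and $B^\sigma$ gives rise to a toric degeneration. They conjecture \cite[Conjecture 1]{CMZ} that, in a larger family $B_c^\sigma$ with $B_1^\sigma=B^\sigma$, all matching fields that give rise to toric degenerations of $\Gr(k,n)$ have mutation equivalent polytopes.

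\medskip
\noindent{\bf Our contribution.}
We replace the pattern hypothesis by a necessary and sufficient condition, and we disprove the conjecture. If $r\le 2$, a permutation of the columns makes $B^\sigma$ diagonal. So we assume $r\ge3$ whenever we discuss $B^\sigma$.

\begin{definition}\label{def:thin}
Let $k$ be the least element of $K$ with $k\ge3$, and put $h=n-k+2$. Put $N_0=n$ if $2\in K$, and $N_0=h$ otherwise. List $1,\dots,N_0$ in order of decreasing $\sigma$-value and, if $1\in K$, append a dummy letter $N_0+1$. The result $w=(w_1,\dots,w_N)$ is the \emph{word} of $\sigma$.

A \emph{tour} of $w$ is a Hamiltonian cycle on $[N]$ made of two paths from $w_1$ to $w_N$, each of which is a subsequence of $w$. (Such cycles are also known as bitonic tours.) Let $\cut_t$ be the number of its edges with exactly one end in $[t]$. We call $\sigma$ \emph{thin} for $\Fl(K;n)$ if there is a probability distribution on the tours of $w$ such that
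\[
\mathbb E(\cut_t)<4\qquad\text{for all } t\le h.
\]
\end{definition}

The convex hull of the tours is a face of a transportation polytope, so thinness is decided by a linear program with $O(n^2)$ variables.

\begin{thm}\label{thm:main}
For every $\Fl(K;n)$ with $\max K\ge3$ and every $\sigma$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\MP^K_\sigma$ is combinatorial mutation equivalent to the Gelfand-Tsetlin polytope.
\item[\rm(ii)] $\MP^K_\sigma$ has the same Ehrhart polynomial as the Gelfand-Tsetlin polytope.
\item[\rm(iii)] $B^\sigma$ gives rise to a toric degeneration of $\Fl(K;n)$ and the ring $\CC[S_{B^\sigma}]$ is normal.
\item[\rm(iv)] $\sigma$ is thin for $\Fl(K;n)$.
\end{enumerate}
\end{thm}

The next statement locates the hypothesis of \cite{CMZ} within this classification, and shows that a classification by finitely many patterns is impossible.

\begin{prop}\label{prop:patterns}
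If $\sigma$ avoids $4123$, $3124$, $1423$ and $1324$, then its word has a tour with $\cut_t\le2$ for all $t$. The permutations that are thin for full flag varieties are closed under taking patterns, but there are infinitely many minimal non-thin patterns.
\end{prop}

Normality cannot be dropped from (iii).

\begin{thm}\label{thm:counter}
Suppose that $h\ge7$, $N\ge10$, and that the word of $\sigma$ is
\[
(1,8,5,2,4,3,9,7,6,10,11,\dots,N).
\]
Then $B^\sigma$ gives rise to a toric degeneration of $\Fl(K;n)$, but $\MP_\sigma^K$ is not mutation equivalent to the Gelfand-Tsetlin polytope. Hence \cite[Conjecture 1]{CMZ} fails for every $\Gr(k,n)$ with $3\le k\le n-8$, and its analogue fails for every $\Fl_n$ with $n\ge9$.
\end{thm}

For $\Gr(3,11)$ one can take $\sigma=(11,8,6,7,9,3,4,10,5,2,1)$, and for $\Fl_9$ one can take $\sigma=(9,6,4,5,7,1,2,8,3)$.

The necessity of thinness comes from an obstruction that applies to all coherent matching fields. It involves an explicit lattice point $c_\Lambda$, the \emph{center} of $\Lambda$; see Definition~\ref{def:center}.

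\begin{thm}\label{thm:center}
Let $\Lambda$ be a coherent matching field such that $\MP^K_\Lambda$ has the Ehrhart polynomial of the Gelfand-Tsetlin polytope. Then $c_\Lambda$ lies in the relative interior of the cone spanned by $S_\Lambda$, and the initial exponents of $A$ are exactly the lattice points of this cone.
\end{thm}

It is asserted in \cite[Proposition 3]{CMZ} that all matching field polytopes are normal. Example~\ref{ex:hole} shows that this is not so. The proof of \cite[Theorem 1]{CMZ}, that mutation equivalence to the Gelfand-Tsetlin polytope implies the SAGBI property, relies on that assertion, so we do not use it. Theorem~\ref{thm:main} establishes the implication for $B^\sigma$. For general $\Lambda$, Theorem~\ref{thm:center} gives a degeneration to the normal toric variety of $\MP_\Lambda^K$. We do not decide whether (i) and (iii) are equivalent for all coherent matching fields, or for $B^\sigma_c$ with $c>1$.

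\medskip
\noindent{\bf Structure of the paper.}
In Section~\ref{sec:center} we define the center and prove Theorem~\ref{thm:center}. In Section~\ref{sec:trees} we attach semigroups to trivalent trees and construct mutations that sort a thin word one letter at a time. In Section~\ref{sec:flags} we transfer these mutations to flag varieties and prove Theorem~\ref{thm:main}. Section~\ref{sec:examples} contains the proofs of Theorem~\ref{thm:counter} and Proposition~\ref{prop:patterns}.

\section{The center of a matching field}\label{sec:center}

\subsection{Cones and mutations}

Fix a coherent matching field $\Lambda$, induced by a matrix $M$ whose entries are linearly independent over $\mathbb Q$. Write $S=S_\Lambda$, and let $C$ and $L$ be the cone and the group generated by $S$. The row sums define a degree map $L\to\ZZ^K$ that sends $v_I$ to the unit vector indexed by $|I|$. The polytope $\MP^K_\Lambda$ is the slice of $C$ in degree $\one=(1,\dots,1)$.

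Let $v(f)$ be the exponent of the lightest term of a polynomial $f$, extend $v$ to a valuation on rational functions, and put $\Gamma=v(A\setminus0)$. This makes sense over any field. We have $S\subseteq\Gamma$ and $|\Gamma_\lambda|=\dim A_\lambda$ in each degree $\lambda$. This dimension counts semistandard tableaux, so it does not depend on the field. Thus $\Lambda$ gives rise to a toric degeneration if and only if $|S_\lambda|=\dim A_\lambda$ for all $\lambda$. The Ehrhart polynomial of the Gelfand-Tsetlin polytope is $m\mapsto\dim A_{m\one}$.

A \emph{tropical map} is a map $x\mapsto x-\min_{f\in F}\langle x,f\rangle\,\mathbf e$, where $\mathbf e$ is a primitive lattice vector and $F\subset\mathbf e^\perp$ is a lattice polytope. If it takes a polytope to a convex set, the image is a \emph{combinatorial mutation} of the polytope. Tropical maps commute with dilations and permute the lattice points, so mutations preserve Ehrhart polynomials. We identify unimodularly equivalent polytopes. This does not enlarge mutation equivalence: elementary shears are tropical maps with $F$ a point, they generate the special linear group, and the sign of a determinant can be corrected on a coordinate that vanishes on our polytopes, such as $x_{3,1}$.

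\subsection{The support and the center}

For $i\in[r]$, let $k(i)$ be the least element of $K$ with $k(i)\ge i$. We identify matchings with $0/1$ matrices and write $E_{ij}$ for the matrix units.

\begin{definition}\label{def:center}
Let $\mu_i$ be the matching of the rows $[k(i)]\setminus\{i\}$ into the columns $[n]$ that minimises $\sum_a(M_{a,\mu_i(a)}-M_{i,\mu_i(a)})$. Let $J_i$ be its set of columns, and put $\Sigma=\{(i,j): j\notin J_i\}$. The \emph{center} of $\Lambda$ is
\[
c=c_\Lambda=\sum_{(i,j)\in\Sigma}E_{ij}+\sum_{i=1}^r\mu_i .
\]
\end{definition}

For Grassmannians, $\Sigma$ is the support set studied in \cite{SZ,FR}.

\begin{lemma}\label{lem:support}
We have $v_{J_i\cup j}=\mu_i+E_{ij}$ for $(i,j)\in\Sigma$, and every $v_I$ is supported on $\Sigma$. The group $L$ consists of the integer matrices supported on $\Sigma$ whose $i$th row sum depends only on $k(i)$. It contains $c$, and $\deg c$ is the anticanonical degree of $\Fl(K;n)$.
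\end{lemma}

\begin{proof}
Fix $i$ and subtract row $i$ of $M$ from every row. This does not change $\Lambda$. Now row $i$ has weight zero and $\mu_i$ is the lightest matching of $[k(i)]\setminus\{i\}$, which gives the first formula.

Suppose that $v_I$ contains $(i,j)$ with $j\in J_i$. Submatchings of optimal matchings are optimal, so we may assume $|I|=k(i)$. Put $\nu=v_I-E_{ij}$. The symmetric difference of $\mu_i$ and $\nu$ contains an alternating path from $j$ to a column $j'$ that is used by $\nu$ but not by $\mu_i$. Switching along this path makes $\mu_i$ heavier, so it makes $\nu$ lighter. Adding $E_{ij'}$ to the switched $\nu$ gives a term of $p_I$ lighter than $v_I$, a contradiction.

The first formula shows that $L$ contains $E_{ij}-E_{ij'}$ for $j,j'\notin J_i$, and the description of $L$ follows. Write $K=\{k_1<\dots<k_d\}$, $k_0=0$ and $k_{d+1}=n$. A row of $c$ with $k(i)=k_s$ has sum $(n-k_s+1)+(r-k_{s-1}-1)$. Hence $c\in L$ and $\deg c=(k_{s+1}-k_{s-1})_s$, which is the anticanonical degree.
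\end{proof}

We use the Cartier operator \cite[Section 1.3]{BK}. On a smooth variety in characteristic $2$, it is an additive operator on rational top forms. It depends only on the function field and preserves regular forms. On a torus with character lattice $L$ and invariant form $\omega_{\log}$, it sends $a^2x^u\omega_{\log}$ to $ax^{u/2}\omega_{\log}$ if $u\in2L$, and to zero otherwise.

\begin{lemma}\label{lem:cartier}
Over any algebraically closed field $\Bbbk$ we have $\Gamma\subseteq L$ and $\rk L=\dim\Fl(K;n)+|K|$. In characteristic $2$, if $u\in L$ and $2u\in c+\Gamma$, then $u\in c+\Gamma$.
\end{lemma}

\begin{proof}
Let $H\subset GL_r$ be the group of matrices $g$ with $g_{ia}=0$ for $a>k(i)$ whose diagonal blocks have determinant one. Let $H_0$ be its diagonal torus. The quotient $\mathcal Y$ of the $r\times n$ matrices of rank $r$ by $H$ is a torus bundle of rank $|K|$ over $\Fl(K;n)$. Its ring of regular functions is $\bigoplus_\lambda H^0(\Fl(K;n),\mathcal O(\lambda))=A$; see \cite[Section 3.1]{BK}. We have $\dim\mathcal Y=|\Sigma|-\dim H_0=\rk L$.

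Write $\bar f$ for the result of setting $x_{ij}=0$ for all $(i,j)\notin\Sigma$. This defines a rational map
\[
\pi\colon\Spec\Bbbk[L]=(\Bbbk^*)^\Sigma/H_0\dashrightarrow\mathcal Y .
\]
Let $\Delta_i$ be the minor on the rows $[k(i)]\setminus\{i\}$ and the columns $J_i$. Then $\bar p_{J_i\cup j}=\pm x_{ij}\bar\Delta_i$. Choose $j_i\notin J_i$ for each $i$. Consider the ratios $p_{J_i\cup j}/p_{J_i\cup j_i}$ with $j\notin J_i\cup j_i$, together with one $p_I$ of each size in $K$. Their restrictions generate the fraction field of $\Bbbk[L]$. So $\pi$ is birational and these functions generate $\Bbbk(\mathcal Y)$. By Lemma~\ref{lem:support}, their values under $v$ form a basis of $L$ and are unchanged by restriction. A valuation is determined by its values on field generators when these values are linearly independent. Hence $v(f)=v(\bar f)\in L$ for all $f\in A\setminus0$.

The group $H$ has no non-trivial characters. Contracting $\bigwedge dx_{ij}$ with a basis of its Lie algebra therefore gives a nowhere vanishing top form $\omega$ on $\mathcal Y$, and the regular top forms are $A\omega$. The vector field that adds row $a$ to row $i$ has components $(x_{aj})_{j\in J_i}$ normal to $\Bbbk^\Sigma$, while the vector fields of $H_0$ are tangent to $\Bbbk^\Sigma$. It follows that
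\[
\pi^*\omega=\pm\,\phi\,\omega_{\log},\qquad \phi=\prod_{(i,j)\in\Sigma}x_{ij}\cdot\prod_i\bar\Delta_i,\qquad v(\phi)=c .
\]
Suppose that $v(\phi\bar f)=2u$ with $f\in A$. The Cartier operator sends $f\omega$ to a form $f'\omega$ with $f'\in A$, and its description on the torus gives $v(\phi\bar f')=u$.
\end{proof}

The use of Ehrhart reciprocity below is in the spirit of Steinert's work on reflexive Newton--Okounkov bodies \cite{Ste}. We also use that a finitely generated semigroup contains a translate of its saturation \cite[Chapter 2]{BG}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:center}}]
Every facet of $C$ contains some $v_I$ of each size $k\in K$. Indeed, by Lemma~\ref{lem:cartier} applied to $K\setminus\{k\}$, the $v_I$ with $|I|\ne k$ span a cone of codimension at least two.

We claim that $\Gamma\subseteq C$ in every characteristic. Suppose that $\gamma\in\Gamma$ violates a facet inequality. Adding generators that lie on this facet, we may assume that $\deg\gamma$ is a multiple of $\one$. Then $\gamma$ and $S_\one$ generate a subsemigroup of $\Gamma$ whose growth is governed by the volume of a polytope strictly larger than $\MP^K_\Lambda$. This contradicts $|\Gamma_{m\one}|=|m\MP^K_\Lambda\cap L|$.

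Now work in characteristic $2$, and let $C^\circ$ be the relative interior of $C$. If $u\in C^\circ\cap L$, then $2^eu\in c+S$ for large $e$. Iterating Lemma~\ref{lem:cartier} gives
\begin{equation}\label{eq:interior}
C^\circ\cap L\subseteq c+\Gamma .
\end{equation}
By Ehrhart reciprocity and Serre duality, for large $m$ the number of points of degree $m\one$ on the left is
\[
(-1)^{\dim\Fl(K;n)}\chi(\mathcal O(-m\one))=\dim A_{m\one-\deg c}.
\]
So \eqref{eq:interior} is an equality in this degree. Each facet of $C$ contains some $s\in S$ of degree $m\one-\deg c$, and $c+s\in C^\circ$. Hence $c$ satisfies every facet inequality strictly, that is, $c\in C^\circ$.

If $u\in C\cap L$, then $c+u\in C^\circ$, so $u\in\Gamma$ by \eqref{eq:interior}. Thus $\Gamma=C\cap L$ in characteristic $2$. Over $\CC$, the set $\Gamma$ is contained in $C\cap L$ and has the same size in each degree, so equality holds there too.
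\end{proof}

\section{Mutations of cones attached to trees}\label{sec:trees}

Trivalent trees index toric degenerations of $\Gr(2,N)$ \cite{SS}, and Escobar and Harada \cite{EH} related the resulting cones by piecewise linear flips. We enlarge these cones by coordinates $\ell_t$, which will record the third row of a matching field.

\subsection{The semigroup of a tree}

\begin{setup}\label{setup:tree}
Fix $N\ge3$ and $\Theta\subseteq[N-1]$. A \emph{graph} is a loopless multigraph on $[N]$. A \emph{weighted graph} may have non-negative real multiplicities. We write $d_i$ for the degree of $i$, $e(U)$ for the number of edges inside $U$, and $e(U,U')$ for the number of edges between disjoint sets $U$ and $U'$.

A \emph{tree} $T$ is a trivalent tree with leaves $[N]$, one of which is the root. A \emph{clade} is the set of leaves that an edge of $T$ separates from the root. For a graph $G$, let $z_T(G)\in\ZZ^{2N-3}$ list the $d_i$ for the non-root leaves and the $e(U)$ for the clades with $|U|\ge2$. Define
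\[
S(T)=\bigl\{(z_T(G),\ell): G\text{ a graph},\ \ell\in\ZZ^\Theta,\ \ell_t\le e_G([t])\text{ for all }t\in\Theta\bigr\}.
\]
Its cone $C(T)$ has the same description with weighted graphs and real $\ell$.
\end{setup}

The cone $C(T)$ is full-dimensional. To see this, replace the $e(U)$ by the equivalent coordinates $e(U',U'')$ for sibling clades $U',U''$. These have disjoint supports and vanish on the edges at the root. The identity
\begin{equation}\label{eq:complement}
e([N]\setminus U)=e([N])+e(U)-\sum_{i\in U}d_i
\end{equation}
shows that a change of root is a unimodular change of coordinates.

A \emph{$T$-tour} is a Hamiltonian cycle on which every clade is an arc. Any two leaves are adjacent in some $T$-tour: draw $T$ in the plane with all other leaves on one side of the path joining them. A $T$-tour has $d_i=2$, $e(U)=|U|-1$ for each clade $U$, and $e([t])=t-\cut_t/2$. The \emph{center} $c_T$ is the point with
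\[
d_i=2,\qquad e(U)=|U|-1,\qquad \ell_t=t-2 .
\]
The \emph{caterpillar} $T_w$ of a word $w$ has root $w_N$, and its clades are the singletons and the sets $W_j=\{w_1,\dots,w_j\}$ with $j<N$. The $T_w$-tours are the tours of $w$.

\begin{definition}
A tree $T$ is \emph{thin} if some distribution on $T$-tours has $\mathbb E(\cut_t)<4$ for all $t\in\Theta$. It is \emph{saturated} if $S(T)$ contains every lattice point of $C(T)$. It is \emph{Gorenstein} if it is saturated and the interior lattice points of $C(T)$ are exactly $c_T+S(T)$.
\end{definition}

If $T$ is Gorenstein, then every primitive facet form of $C(T)$ takes the value $1$ at $c_T$, because $1$ is its minimum on the interior lattice points.

\begin{lemma}\label{lem:base}
The caterpillar $T_{\rm id}$ of $(1,2,\dots,N)$ is Gorenstein.
\end{lemma}

\begin{proof}
Let $a_j$ and $b_j$ count the edges from $j$ to later and to earlier letters. Then $a_1,\dots,a_{N-1}$, $b_2,\dots,b_{N-1}$ are unimodularly equivalent to $z_T$. Joining edge ends from left to right shows that $S(T_{\rm id})$ is the set of integer solutions of
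\[
a_j\ge0,\quad b_j\ge0,\quad \sum_{i<j}a_i-\sum_{i\le j}b_i\ge0\quad(1<j<N),\qquad \sum_{i\le t}b_i-\ell_t\ge0\quad(t\in\Theta),
\]
where $b_1=0$. Each left-hand side equals $1$ at the center, and the claim follows.
\end{proof}

\subsection{Flips}

\begin{setup}\label{setup:wall}
Let $T_{XY}$, $T_{YZ}$ and $T_{XZ}$ be trees that share all clades but one. The common clades include disjoint sets $X,Y,Z$ and $Q=X\cup Y\cup Z$, and the remaining clade is $X\cup Y$, $Y\cup Z$ or $X\cup Z$, respectively. Assume that $x<y<z$ for all $x\in X$, $y\in Y$, $z\in Z$. Put $R=[N]\setminus Q$.

Write $u$ for the common coordinates, including $\ell$. As the remaining coordinate for the three trees we use, respectively,
\[
\alpha=e(X,Y),\qquad \gamma=e(Y,Z),\qquad \beta=e(X,Z).
\]
Each center has the form $(u_0,1)$. Let $\widetilde S$ and $\widetilde C$ be the semigroup and the full-dimensional cone of triples $(u,\alpha,\gamma)$, defined as in Setup~\ref{setup:tree}. They project onto the semigroups and cones of all three trees.
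\end{setup}

The sum $s=\alpha+\beta+\gamma$ is an integral linear form in $u$. So is the number $\delta_U=\sum_{i\in U}d_i-2e(U)$ of edges leaving $U$, for $U=X,Y,Z$. All four forms equal $2$ at $u_0$, and
\begin{equation}\label{eq:six}
e(X,R)=\gamma+\delta_X-s,\qquad e(Y,R)=\beta+\delta_Y-s,\qquad e(Z,R)=\alpha+\delta_Z-s .
\end{equation}
The inequalities $\beta\ge0$ and $e(Y,R)\ge0$ together say that $\beta\ge\beta_0(u):=\max(0,s-\delta_Y)$.

A \emph{flip} between two of the three trees is a map
\[
(u,\xi)\longmapsto(u,\ s(u)-\psi(u)-\xi)
\]
that takes one cone onto the other, where $\psi$ is a maximum of finitely many integral linear forms vanishing at $u_0$. It is the tropical map $\xi\mapsto\xi+\psi(u)$ followed by a unimodular map; compare Ilten's appendix to \cite{EH}. A flip is a homeomorphism, permutes the lattice points, and commutes with translation by $(u_0,1)$. Hence a saturated tree that is joined by a flip to a Gorenstein tree is Gorenstein. We call two trees \emph{equivalent} if they are joined by flips and changes of root.

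\begin{lemma}\label{lem:rotate}
At a point of $\widetilde C$ one may increase either $\alpha$ or $\gamma$ by any amount up to $\beta-\beta_0(u)$ and stay in $\widetilde C$. The same holds in $\widetilde S$ for integer amounts. The trees $T_{XY}$ and $T_{YZ}$ are equivalent, and if one is Gorenstein then so is the other.
\end{lemma}

\begin{proof}
If $\beta>\beta_0(u)$, the graph has edges $xz$ and $yq$ with $x\in X$, $y\in Y$, $z\in Z$ and $q\in R$. Replace them by $xy,zq$ or by $yz,xq$. This preserves the degrees and $e(U)$ for every common clade $U$. The larger ends of the two edges change from $\{z,\max(y,q)\}$ to $\{y,\max(z,q)\}$ or to $\{z,\max(x,q)\}$. In both cases no $e([t])$ decreases. This proves the first two statements.

Consequently the points with $\beta=\beta_0(u)$ project bijectively onto the cones, and onto the semigroups, of both $T_{XY}$ and $T_{YZ}$. The resulting bijection is the flip with $\psi=\beta_0$.
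\end{proof}

To reach the third tree we need a description of all of $\widetilde S$. Suppose that $Y=\{y\}$. Let $\varepsilon$ be the vector in $u$-space that has entry $2$ at $d_y$, entry $1$ at $e(U)$ for the clades $U\supseteq Q$, entry $1$ at $\ell_t$ for $t\ge y$, and all other entries zero.

\begin{lemma}\label{lem:subdivide}
Suppose that $Y=\{y\}$, and put $\beta=s(u)-\alpha-\gamma$. A lattice point $(u,\alpha,\gamma)$ lies in $\widetilde S$ if and only if
\[
\alpha\ge0,\qquad\gamma\ge0,\qquad\beta\ge\beta_0(u),\qquad (u+\beta\varepsilon,\ \alpha+\beta)\in S(T_{XY}).
\]
The same holds for the cones. So if $T_{XY}$ is saturated, then $\widetilde S$ contains every lattice point of $\widetilde C$.
\end{lemma}

\begin{proof}
Replacing an edge $xz$ by the two edges $xy$ and $yz$ changes the degrees, the common clade counts and the numbers $e([t])$ by exactly $\varepsilon$. Doing this to all $\beta$ edges between $X$ and $Z$ proves necessity.

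Conversely, at $u'=u+\beta\varepsilon$ the form $s-\delta_Y$ equals $s(u)-\delta_Y(u)-\beta\le0$, so $\beta_0(u')=0$. By Lemma~\ref{lem:rotate}, the point $(u',\alpha+\beta)$ is realised by a graph with $e(X,Z)=0$. This graph has $e(X,Y)=\alpha+\beta$ and $e(Y,Z)=\gamma+\beta$. Merging $\beta$ pairs $xy,yz$ into edges $xz$ realises $(u,\alpha,\gamma)$. The argument for weighted graphs is identical.
\end{proof}

The next proposition is the key step. Thinness forces one of two piecewise linear functions to have integral slopes.

\begin{prop}\label{prop:key}
Suppose that $Y=\{y\}$, that $T_{XY}$ is Gorenstein and that $T_{XZ}$ is thin. Then $T_{XZ}$ is Gorenstein and equivalent to $T_{XY}$.
\end{prop}

\begin{proof}
Consider a facet of $\widetilde C$ other than $\beta=0$ and $e(Y,R)=0$. By Lemma~\ref{lem:subdivide}, it is defined by $\alpha$, by $\gamma$, or by $f(u+\beta\varepsilon,\alpha+\beta)$ for a primitive facet form $f$ of $C(T_{XY})$. In each case it is defined by an integral form
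\[
g=g_0(u)+g_1\alpha+g_2\gamma\qquad\text{with}\qquad g(u_0,1,1)=1 .
\]
At a relative interior point of the facet we have $\beta>\beta_0(u)$, so Lemma~\ref{lem:rotate} gives $g_1,g_2\ge0$.

Take a distribution witnessing that $T_{XZ}$ is thin. After a small perturbation, every $T_{XZ}$-tour has positive probability. The average graph then has all multiplicities positive, $\beta=1$, and $e([t])>t-2$ for all $t\in\Theta$. It gives an interior point $(u_0,\alpha^*,\gamma^*)$ of $\widetilde C$ with $\alpha^*,\gamma^*>0$ and $\alpha^*+\gamma^*=1$. Evaluating $g$ there, we find
\[
g_1\gamma^*+g_2\alpha^*<1 .
\]
In particular $g_1g_2=0$.

Suppose that $\alpha^*\ge1/2$. Then $g_2\le1$ for every $g$. If $g_2=1$, then $g=g_0(u)+\gamma$ with $g_0(u_0)=0$. Such forms exist because $\gamma$ is bounded below on $\widetilde C$. Let $\psi(u)$ be the maximum of the corresponding $-g_0(u)$. Then $\widetilde C$ is defined by $\gamma\ge\psi(u)$, by $\beta\ge\beta_0(u)$, and by inequalities in $(u,\alpha)$ that persist when $\alpha$ increases. So together with $(u,\alpha,\gamma)$ it contains
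\[
(u,\ \alpha,\ \psi(u))\qquad\text{and}\qquad(u,\ \alpha+\gamma-\psi(u),\ \psi(u)).
\]
Hence the points of $\widetilde C$ with $\gamma=\psi(u)$ project bijectively onto both $C(T_{XY})$ and $C(T_{XZ})$. The resulting bijection $\beta=s(u)-\psi(u)-\alpha$ is a flip. A lattice point of $C(T_{XZ})$ lifts to a lattice point of $\widetilde C$, which lies in $\widetilde S$ by Lemma~\ref{lem:subdivide}. So $T_{XZ}$ is saturated, and therefore Gorenstein.

If $\gamma^*\ge1/2$, the same argument with $\alpha$ and $\gamma$ exchanged shows that $T_{XZ}$ is saturated and gives a flip from $T_{YZ}$. We conclude by Lemma~\ref{lem:rotate}.
\end{proof}

\subsection{Sorting a thin word}

\begin{prop}\label{prop:sort}
If the caterpillar $T_w$ is thin, then it is Gorenstein and equivalent to $T_{\rm id}$.
\end{prop}

\begin{proof}
For $2\le i\le N-1$, say that a tree with root $w_N$ has \emph{stage $i$} if $W_i,\dots,W_{N-1}$ are clades and every clade inside $W_i$ is an interval of $W_i$ in the natural order. The tree $T_w$ has stage $2$. Any two binary trees on a linearly ordered set of leaves are joined by rotations $((X,Y),Z)\leftrightarrow(X,(Y,Z))$. By Lemma~\ref{lem:rotate}, all trees of stage $i$ are therefore equivalent, and if one is Gorenstein then all are.

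Every tree $T$ of stage $i$ is thin. Indeed, in a tour of $w$ the set $W_i$ is an arc. Rearrange this arc monotonically, keeping the order in which its minimum and maximum occur. The result is a $T$-tour. Its cuts are those of the original cycle with all other elements of $W_i$ skipped, and skipping a vertex does not increase any cut.

We show by descending induction on $i$ that the trees of stage $i$ are Gorenstein and equivalent to $T_{\rm id}$. Rooted at $w_N$, the tree $T_{\rm id}$ has stage $N-1$, so Lemma~\ref{lem:base} starts the induction. For $i<N-1$, put $y=w_{i+1}$, and let $X$ and $Z$ be the sets of elements of $W_i$ below and above $y$. If one of them is empty, every tree of stage $i$ has stage $i+1$. Otherwise choose a tree of stage $i$ in which $X$ and $Z$ are clades. It is a tree $T_{XZ}$ with $Y=\{y\}$, and the corresponding $T_{XY}$ has stage $i+1$. Now apply Proposition~\ref{prop:key}.
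\end{proof}

\section{Mutations of permutation matching field polytopes}\label{sec:flags}

We keep the notation of Definition~\ref{def:thin} and take $\Theta=[\min(h,N-1)]$.

A set $I$ with $|I|\ge2$ splits into an \emph{edge}, formed by its two smallest elements, and a possibly empty \emph{tail}. If $|I|\in K$, the edge lies in $[N_0]$. To a singleton $\{j\}$ with $j\le N_0$ we assign the edge from $j$ to the dummy letter. A singleton $\{j\}$ with $j>N_0$ has no edge. The matching field $B^\sigma$ puts the end of an edge that comes first in $w$ in row $1$. It puts the other end in row $2$, unless that end is the dummy.

For a matrix $x$, let $x'$ consist of its rows $3,\dots,r$ and the entries $x_{1j}$ with $j>N_0$. Let $S'$ be the semigroup generated by the $v_I'$. It is the product of a free semigroup and a diagonal matching field semigroup on the columns $3,\dots,n$, so it contains all lattice points of its cone. Put
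\[
\ell_t(x')=\sum_{j\le t+1}x_{3j}.
\]
This counts the tails with minimum at most $t+1$, and $\ell_h$ counts all non-empty tails. For a tree $T$, define
\[
\widehat S(T)=\bigl\{(z,x'): x'\in S',\ (z,\ell(x'))\in S(T),\ \text{and } e([N_0])=\ell_h(x')\text{ if }2\notin K\bigr\}.
\]
By \eqref{eq:complement}, the number $e([N_0])$ is a linear function of the $d_i$. Define the cone $\widehat C(T)$ in the same way.

\begin{lemma}\label{lem:transfer}
The semigroup $\widehat S(T)$ and the cone $\widehat C(T)$ are generated by the vectors $(z_T(\text{edge of }I),\,v_I')$ with $|I|\in K$. The degree of a point in $\RR^K$ is a linear function of $x'$ and the $d_i$. The semigroup $\widehat S(T_w)$ is unimodularly equivalent to $S_{B^\sigma}$.
\end{lemma}

\begin{proof}
To assemble a graph and a multiset of tails into sets $I$, we must assign to the tails distinct edges, each lying entirely below its tail. By Hall's theorem, this is possible exactly when $e([t])\ge\ell_t$ for all $t\le h$. The edges at the dummy become singletons. The unused edges in $[N_0]$ become sets of size two, and there must be none if $2\notin K$. These are the conditions that define $\widehat S(T)$; note that $h\notin\Theta$ only if $h=N=N_0$ and $2\notin K$. The same argument works with real weights, and it gives the statement on degrees.

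For $T=T_w$, the entries $x_{1,w_j}$ with $j<N$ and $x_{2,w_j}$ with $1<j<N$ are equivalent to $z_T$, as in Lemma~\ref{lem:base}. On $S_{B^\sigma}$, all remaining entries outside $x'$ are integral linear functions of these.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Mutations preserve Ehrhart polynomials, so (i) implies (ii). Under (iii) we have $S=C\cap L$ and $|S_\lambda|=\dim A_\lambda$, and $L$ is a saturated sublattice by Lemma~\ref{lem:support}. So (iii) implies (ii).

\smallskip
\emph{(iv) implies (i) and (iii).} By Proposition~\ref{prop:sort}, the tree $T_w$ is Gorenstein and equivalent to $T_{\rm id}$. Flips and changes of root preserve $\ell$ and all $d_i$. Substituting $\ell=\ell(x')$ turns a flip from $T$ to $T'$ into a tropical map followed by a unimodular map. It preserves degrees and takes $\widehat C(T)$ onto $\widehat C(T')$. By Lemma~\ref{lem:transfer}, the slices of these cones in degree $\one$ are lattice polytopes. The first slice is $\MP^K_\sigma$. The last is the Gelfand-Tsetlin polytope, since the diagonal matching field has the word $(1,\dots,N)$. This proves (i).

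Both $\widehat S(T_w)$ and $\widehat S(T_{\rm id})$ consist of all lattice points of their cones. So $\CC[S_{B^\sigma}]$ is normal, and the maps above give a degree-preserving bijection between the two semigroups. This proves (iii).

\smallskip
\emph{(ii) implies (iv).} We compute the center $c$ of $B^\sigma$. By Lemma~\ref{lem:support}, the set $J_i$ consists of the columns never matched to row $i$, and $\mu_i=v_{J_i\cup j}-E_{ij}$. Put $J=[n]\setminus[N_0]$. Then:
\begin{itemize}
\item $\mu_1=0$ if $1\in K$; otherwise $\mu_1$ has $w_N$ in row $2$ and has tail $J$;
\item $\mu_2$ has $w_1$ in row $1$ and has tail $J$;
\item for $i\ge3$, the matching $\mu_i$ has the edge $\{1,2\}$ in its first two rows, and for $i\ge4$ it has $3$ in row $3$.
\end{itemize}
On the columns $[N_0]$, the first two rows of $\Sigma$ omit only $w_N$ and $w_1$, respectively. The third row of $\Sigma$ is $\{3,\dots,h+1\}$. Hence the $z$-coordinates of $c$ are those of a tour plus $r-2$ copies of the edge $\{1,2\}$, and
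\[
\ell_t(c)=(t-1)+(r-3)\qquad\text{for }2\le t\le\min(h,N_0-1).
\]

By Theorem~\ref{thm:center}, we can write $c$ as a combination of all $v_I$ with positive coefficients. Let $G$ be the corresponding weighted graph. For $t$ in the range above, every $I$ that contributes to $\ell_t$ also contributes to $e_G([t])$. The set $\{1,2\}\cup J$ has size in $K$ and contributes only to the latter. So $e_G([t])>t+r-4$. Taking $t=2$ shows that we can remove $r-2$ copies of $\{1,2\}$ from $G$.

The remaining weighted graph has $e([t])>t-2$. It has weight $2$ at each of $w_1$ and $w_N$, and every other letter has weight $1$ towards earlier letters and weight $1$ towards later letters. These are the constraints of a bipartite transportation problem, whose integer solutions are the tours of $w$. By total unimodularity, the graph is the average of a distribution on tours. For this distribution, $\mathbb E(\cut_t)=2t-2e([t])<4$. The only values $t\le h$ not yet covered are $t=1$ and possibly $t=N_0$, where every tour has $\cut_t\le2$.
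\end{proof}

\section{Non-normal degenerations and forbidden patterns}\label{sec:examples}

Suppose that $w_1=1$ and $w_N=N$, and read both paths of a tour from left to right. A \emph{descent} is a step from a letter $a$ to a letter $b<a$. It \emph{covers} $t$ if $b\le t<a$. If $D_t$ is the number of descents that cover $t<N$, then $\cut_t=2+2D_t$. So thinness means that $\mathbb E(D_t)<1$ for all $t\in\Theta$.

\subsection{A counterexample to the mutation conjecture}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:counter}}]
Let $w=(1,8,5,2,4,3,9,7,6,10,\dots,N)$.

\smallskip\noindent
\textbf{Step 1: $w$ is not thin.} In any tour, two of the letters $9,7,6$ lie on the same path. This gives a descent among these letters that covers $6$ or $7$. If $8$ shares a path with one of $5,2,4,3$, there is another descent that covers both $6$ and $7$. Otherwise $5,2,4,3$ are consecutive on one path, and $D_3\ge2$. So every tour has $D_3+D_6+D_7\ge3$. By Theorem~\ref{thm:main}, the polytope $\MP_\sigma^K$ is not mutation equivalent to the Gelfand-Tsetlin polytope.

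\smallskip\noindent
\textbf{Step 2: the word $w'$ obtained by exchanging $7$ and $6$ is thin.} Take the three tours of $w'$ in which one path is, respectively,
\[
(1,8,9,N),\qquad(1,8,5,4,9,N),\qquad(1,8,5,9,N).
\]
Their vectors $(D_2,\dots,D_7)$ are $(1,2,1,0,0,0)$, $(0,0,1,1,1,1)$ and $(0,1,0,1,1,1)$, and all other $D_t$ vanish. With probabilities $\frac14,\frac12,\frac14$ we get $\mathbb E(D_t)\le\frac34$. By Theorem~\ref{thm:main}, the semigroup $\widehat S(T_{w'})$ has $\dim A_\lambda$ elements in each degree $\lambda$.

\smallskip\noindent
\textbf{Step 3: $\widehat S(T_w)$ and $\widehat S(T_{w'})$ have the same size in each degree.} Root both caterpillars at $1$. They become the trees $T_{XZ}$ and $T_{YZ}$ of Setup~\ref{setup:wall}, with
\[
X=\{6\},\qquad Y=\{7\},\qquad Z=\{10,\dots,N\},\qquad R=[5]\cup\{8,9\}.
\]
We show that each non-empty fiber of $\widetilde S$ over $u$ is the set of lattice points of a triangle
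\[
\alpha\ge\alpha_0,\qquad\gamma\ge\gamma_0,\qquad\beta\ge\beta_0(u),\qquad \alpha+\beta+\gamma=s(u),
\]
with integers $\alpha_0,\gamma_0$. Then $\beta$ and $\gamma$ take equally many values on the fiber, and the claim follows from Lemma~\ref{lem:transfer}.

Fix $u$. Below, $\kappa_1,\kappa_2,\dots$ denote integers that depend only on $u$. Given a graph over $u$, delete its edges inside $Q$ and contract $Q$ to a vertex $*$. We obtain a graph $G'$ on $R\cup\{*\}$. The point $u$ prescribes its degrees and its edge counts on the contracted clades, and $e_{G'}([t])\ge\ell_t$ for $t\le5$. Call any graph on $R\cup\{*\}$ with these properties \emph{admissible}. Put $\xi=e_{G'}([5])$ and $\eta=e_{G'}(\{8,9\})$. Since $Q\cup\{9\}$ is a clade, $e_{G'}(*,9)$ is determined by $u$. So \eqref{eq:complement} gives
\[
e_{G'}(*,[5])=\eta-\xi+\kappa_1,\qquad e_{G'}(*,8)=\xi-\eta+\kappa_2 .
\]

Conversely, take an admissible $G'$ and non-negative integers $\alpha,\beta,\gamma$ with sum $s(u)$ for which the three numbers \eqref{eq:six} are non-negative. We rebuild a graph with the prescribed degrees and clade counts by using a fixed choice of edges inside $Z$, adding $\alpha$, $\beta$ and $\gamma$ edges between $X,Y,Z$, and distributing the edges at $*$ among $X,Y,Z$. The numbers $e([t])$ are all largest when $X$ receives the smallest neighbours of $*$ and $Z$ the largest. Using \eqref{eq:complement} and \eqref{eq:six}, we then have
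\begin{align*}
e([6])&=\xi+\min\bigl(e(X,R),\,e_{G'}(*,[5])\bigr)=\min(\xi+\gamma+\kappa_3,\ \eta+\kappa_1),\\
e([7])&=\kappa_4+\eta+\min\bigl(e(Z,R),\,e_{G'}(*,\{8,9\})\bigr)=\min(\eta+\alpha+\kappa_5,\ \xi+\kappa_6),\\
e([8])&=\min(\alpha+\kappa_7,\ \kappa_8).
\end{align*}
For $t\ge9$, the complement of $[t]$ is a clade, so $e([t])$ is determined by $u$. All these numbers are non-decreasing in $\xi$ and $\eta$.

A single admissible graph maximises both $\xi$ and $\eta$. To see this, choose $G'$ with $\xi$ maximal and, subject to this, with $\eta$ maximal. If it had edges $\{*,8\}$ and $\{9,j\}$ with $j\le5$, we could replace them by $\{*,j\}$ and $\{8,9\}$. This preserves admissibility and $\xi$, and increases $\eta$. So one of the two kinds of edges is absent. If $e_{G'}(*,8)=0$, then $\eta=\xi+\kappa_2$. If $e_{G'}(9,[5])=0$, then $\eta=d_9-e_{G'}(*,9)$. In either case, $\eta$ attains an upper bound that is valid for all admissible graphs.

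This one graph $G'$ therefore realises every point of the fiber. Once $G'$ is fixed, the conditions that involve $(\alpha,\gamma)$ are $\beta\ge\beta_0(u)$, lower bounds on $\alpha$, and lower bounds on $\gamma$. So the fiber is a triangle.

\smallskip
Steps 2 and 3 show that $B^\sigma$ gives rise to a toric degeneration. Finally, $N=h=n-k+2$ for $\Gr(k,n)$, while $N=n+1$ and $h=n-1$ for $\Fl_n$.
\end{proof}

\begin{example}\label{ex:hole}
The failure of normality can be seen directly. For $\Gr(3,11)$ and the permutation above, let $x$ be the exponent matrix whose rows have the contents
\[
\{1,1,2,3,\dots,9\},\qquad\{2,3,\dots,9,10,10\},\qquad\{4,5,\dots,10,11,11,11\}.
\]
By Lemma~\ref{lem:transfer}, the point $x$ is a sum of ten vertices of $\MP^{\{3\}}_\sigma$ only if some tour has $D_t\le1$ for all $t$. The cases in Step 1 show that there is no such tour. Now take the tours with one path equal to $(1,8,9,7,10)$ and to $(1,8,5,4,9,10)$. Their vectors $(D_2,\dots,D_8)$ are $(1,2,1,0,0,1,1)$ and $(0,0,1,1,2,1,0)$. The average is at most $1$ in each coordinate, so $x\in10\,\MP_\sigma^{\{3\}}$. All lattice points of a $0/1$ polytope are vertices, so $\MP_\sigma^{\{3\}}$ is not normal.
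\end{example}

\subsection{Patterns}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:patterns}}]
Suppose that a letter $y$ of $w$ has smaller letters on both sides and a larger letter on its left. None of these four letters is the dummy, and their $\sigma$-values form one of the patterns $4123$, $3124$, $1423$, $1324$. So if $\sigma$ avoids these patterns, every letter is a maximum or a minimum of the letters up to it or of the letters from it onwards. The maxima form a path that rises and then falls. The remaining letters, together with $w_1$ and $w_N$, form a path that falls and then rises. The resulting tour has $\cut_t\le2$ for all $t$.

For full flag varieties, patterns of $\sigma$ correspond to subwords of $w$ that keep the dummy. Skipping a letter turns a tour into a tour and increases no cut. So thinness passes to patterns.

For $m\ge3$, consider the word with $N=3m+6$ letters
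\[
1\mid 7,5,2,4,3\mid 10,8,6\mid\cdots\mid 3m+4,\,3m+3,\,3m+5,\,3m+2,\,3m\mid N .
\]
It has $m$ blocks between $1$ and $N$, and block $i$ is $(3i+4,3i+2,3i)$ for $1<i<m$. As in Step 1 above, the descents inside each block contribute at least $2$ to
\[
D_3+2(D_6+D_9+\dots+D_{3m})+D_{3m+3}.
\]
The coefficients add up to $2m$, so the word is not thin.

Now delete the letter $3j+2$ for some $1<j<m$, keeping the other labels. Put $7,10,\dots,3m+4$ and $3m+5$ on one path, and put $2$ and $3,6,\dots,3m$ on the other. Send the remaining letters of block $i$ together to the first path with probability $\pi_i$, and to the second path otherwise, where
\[
0<\pi_{j+1}<\dots<\pi_m<\tfrac12<\pi_1<\dots<\pi_{j-1}<1 .
\]
Then
\[
\mathbb E(D_3)=2(1-\pi_1),\qquad \mathbb E(D_{3i+3})=\pi_i+(1-\pi_{i+1})\quad(1\le i<m),\qquad \mathbb E(D_{3m+3})=2\pi_m ,
\]
where the terms $\pi_j$ and $1-\pi_j$ are omitted. These means are less than $1$. Every other mean is $0$, $\pi_i$ or $1-\pi_i$, except that $D_4=D_{3m+2}=1$. Mix in, with small probability, a tour that has $5$ and $3m+3$ on the first path and $4$ and $3m+2$ on the second. It has $D_4=D_{3m+2}=0$, so the shortened word is thin.

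Thus every non-thin subword contains all the letters $3j+2$ with $1<j<m$. Since $m$ is arbitrary, minimal non-thin patterns have unbounded length.
\end{proof}

\end{document}
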